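\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BO}{\operatorname{BO}}
\newcommand{\thF}{\mathsf{F}}
\newcommand{\thT}{\mathsf{T}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\cl}[1]{\lVert #1\rVert}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{question}[equation]{Question}

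\title{Isolated bi-orders on punctured torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson and Segerman proved that all bi-orderings of an untwisted hyperbolic once-punctured torus bundle group share their two largest proper convex subgroups, and that non-standard bi-orderings exist.
We show that each of these groups, including the figure-eight knot group, has infinitely many \emph{isolated} bi-orderings.
In our examples the two shared subgroups are the only proper non-trivial normal convex subgroups, so no further convex subgroup is forced.
We also show that the space of bi-orderings contains an open Cantor set, and that it is undecidable whether a finite set of elements is positive in some bi-ordering.
\end{abstract}

\maketitle

\section{Introduction}

There are useful criteria for deciding whether the group of a fibered three-manifold can be bi-ordered \cite{PR,CR}.
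Far less is known about the collection of all bi-orders that such a group carries.
This collection has a natural topology \cite{Sikora}.

\begin{definition}
A \emph{bi-order} of a group $H$ is a total order preserved by multiplication on both sides.
The bi-orders form a compact Hausdorff space $\BO(H)$, whose basic open sets are obtained by requiring finitely many elements to be positive.
Thus a bi-order is \emph{isolated} when finitely many inequalities determine it.
\end{definition}

Throughout, $M$ is an \emph{untwisted hyperbolic punctured torus bundle}: its monodromy induces a map $h_+$ on the homology of the fiber with eigenvalues $\lambda>1$ and $\lambda^{-1}$.
The figure-eight knot complement is an example.
We write $\Gamma=\pi_1(M)\cong G\rtimes\ZZ$, where $G$ is the free group of the fiber, and we put $G_1=G$ and $G_{n+1}=[G_n,G]$.

\begin{definition}
A subgroup of a bi-ordered group is \emph{convex} if it contains everything lying between any two of its elements.
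A bi-order of $\Gamma$ is \emph{standard} if all of the $G_n$ are convex.
\end{definition}

Perron and Rolfsen \cite{PR} constructed standard bi-orders of $\Gamma$.
Our starting point is the following result.

\begin{theorem}[Johnson and Segerman \cite{JS}]\label{Thm:JS}
In every bi-order of $\Gamma$, the largest and second largest proper convex subgroups are $G$ and $G_2$.
Moreover, $\Gamma$ has a non-standard bi-order.
\end{theorem}

In their examples $[G_2,G_2]$ is convex, and the order on it is borrowed from a bi-order already known to exist.
They ask which other non-standard bi-orders there are \cite[Section~1.1]{JS}.
Our main result produces bi-orders that are rigid and have as few normal convex subgroups as Theorem~\ref{Thm:JS} allows.

\begin{theorem}\label{Thm:Isolated}
Let $M$ be an untwisted hyperbolic punctured torus bundle.
Then $\Gamma=\pi_1(M)$ has infinitely many isolated bi-orders whose only normal convex subgroups are $1$, $G_2$, $G$, and $\Gamma$.
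\end{theorem}

In particular $\BO(\Gamma)$ is not a Cantor set.
In these bi-orders neither $[G_2,G_2]$ nor any $G_n$ with $n\geq3$ is convex.
It follows that the first half of Theorem~\ref{Thm:JS} is optimal, and that the second half describes the typical bi-order.

\begin{corollary}\label{Cor:Sharp}
The subgroups that are convex in every bi-order of $\Gamma$ are exactly $1$, $G_2$, $G$, and $\Gamma$.
The non-standard bi-orders form a dense open subset of $\BO(\Gamma)$.
\end{corollary}

One might hope next for a list of all bi-orders of $\Gamma$.
Such a list would have to include the corresponding lists for many other groups.

\begin{theorem}\label{Thm:Clopen}
Let $H$ be a finitely presented bi-orderable group.
Suppose that some finite set $\Phi\subset H-\{1\}$ meets the kernel of every non-injective homomorphism from $H$ to a bi-orderable group.
Then $\BO(H)$ is homeomorphic to an open and closed subset of $\BO(\Gamma)$.
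\end{theorem}

This applies to Thompson's group $\thF$, all of whose proper quotients are abelian \cite{CFP}.
Navas and Rivas \cite{NR} showed that $\BO(\thF)$ consists of a Cantor set and eight isolated points.
So $\BO(\Gamma)$ contains an open Cantor set, and its isolated points are not dense.
There is also an algorithmic obstruction to classification.

\begin{theorem}\label{Thm:Undecidable}
Fix $M$.
No algorithm decides, given finitely many words in the generators of $\Gamma$, whether some bi-order of $\Gamma$ makes all of them positive.
\end{theorem}

\subsection{Bi-orders and dynamics}

The fiber group $G$ has no isolated bi-orders \cite{DM}, and neither does any non-trivial free product \cite{Mul}.
So the rigidity in Theorem~\ref{Thm:Isolated} comes from the monodromy.
We know of no earlier isolated bi-order on a hyperbolic three-manifold group.
Decision problems like that of Theorem~\ref{Thm:Undecidable} are studied for nilpotent and metabelian groups in \cite{BCM}.

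We order $G_2$ by making $\Gamma$ act on a line, decorated with labels, and reading the germ of an element at the top of its support.
This is a classical way to order groups of piecewise linear maps \cite{Dlab,NR}; see \cite{BS} for the piecewise linear groups that we use.
The trajectories of Section~\ref{Sec:Escape} are a one-sided version of the holonomies of a surgered suspension Anosov flow, studied by Fenley \cite{Fenley} and by Bonatti and Iakovoglou \cite{BI}.
Zung \cite{Zung} used bundles of lines with dilating holonomy to construct left-orders.
The coding in Section~\ref{Sec:Nearby} borrows from Sullivan's proof of structural stability \cite{Sullivan} and from the theory of contracting self-similar groups \cite{Nek}.

We do not determine the homeomorphism type of $\BO(\Gamma)$, and our construction uses the genus one hypothesis throughout.

\begin{question}
Does every bi-orderable hyperbolic surface bundle group have an isolated bi-order?
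\end{question}

\subsection{Structure of the paper}

Section~\ref{Sec:Prelim} collects facts about Archimedean classes and introduces the group of labels.
Section~\ref{Sec:Line} builds the action on a line, and Section~\ref{Sec:Order} adds the labels and defines our bi-orders.
Section~\ref{Sec:Nearby} contains the rigidity argument.
The results above are deduced in Section~\ref{Sec:Proofs}.

\section{Bi-orders and Thompson's groups}\label{Sec:Prelim}

\subsection{Archimedean classes}

In a bi-ordered group, put $|g|=\max(g,g^{-1})$.
The \emph{class} $\cl g$ is the smallest convex subgroup containing $g$.
Classes are totally ordered by inclusion, and we write $g\ll g'$ for $\cl g<\cl{g'}$.
The group acts on the classes, preserving their order, by $f\cl g=\cl{fgf^{-1}}$.
If $g\ll g'$ then $gg'$ and $g'g$ have the class and sign of $g'$.
Archimedean ordered groups are abelian by H\"older's theorem (see \cite{CRbook}), so
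\begin{equation}\label{Eq:Holder}
\cl g\leq\cl{g'}\text{ and }g'\neq1\quad\Longrightarrow\quad [g,g']=gg'g^{-1}g'^{-1}\ll g'.
\end{equation}
In particular, $g$ fixes every class that is at least $\cl g$.

\subsection{The group of labels}

Let $\sft(p)=p+1$.
Consider the increasing homeomorphisms of $\RR$ that preserve the dyadic rationals and are piecewise linear, with a closed discrete set of dyadic breakpoints and with slopes powers of two.
Let $R$ be the group of those $r$ that agree with an integer translation $\sft^{\epsilon(r)}$ near $+\infty$ and commute with $\sft$ near $-\infty$; compare \cite{Brin}.
Put $R_0=\ker\epsilon$.

The germ at $-\infty$ induces a homeomorphism of $\RR/\ZZ$.
This gives a surjection from $R$ to Thompson's group $\thT$, whose kernel is $\thF$.
The compactly supported elements form the commutator subgroup $\thF'$.
The groups $\thF$ and $\thT$ are finitely presented, and $\thF'$ and $\thT$ are simple \cite{CFP}.

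The \emph{top} of $r\neq1$ is the supremum of its support.
We bi-order $R$ by calling $r$ positive if $r(p)>p$ for all $p$ slightly below its top (for all large $p$, if the top is $+\infty$).

\begin{theorem}[Dlab \cite{Dlab}; see \cite{NR}]\label{Thm:Dlab}
The group $\thF'$ has exactly four bi-orders.
\end{theorem}

\begin{lemma}\label{Lem:R}
The group $R_0^n\rtimes\langle\sft\rangle$, with $\sft$ acting diagonally, is finitely presented for every $n$.
In particular so is $R$.
The group $R_0$ is perfect, and lies in every normal subgroup of $R$ that has non-trivial image in $\thT$.
\end{lemma}

\begin{proof}
The subgroup $R_-$ of elements supported in $(-\infty,0]$ surjects onto $\thT$ with kernel isomorphic to $\thF$, so it is finitely presented.
The group $R_0^n\rtimes\langle\sft\rangle$ is an ascending HNN extension of $R_-^n$.

The quotient $R_0/\thF'$ is the group $\tilde\thT$ of lifts of elements of $\thT$ to $\RR$.
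The elements of $\tilde\thT$ that are trivial near a given dyadic point form a copy of $\thF'$.
These copies generate $\tilde\thT$, since a product of their elements can be chosen to agree near $0$ with any given element.
So $\tilde\thT$ and $R_0$ are perfect.
A non-trivial normal subgroup of $R$ contains a non-trivial commutator with an element of $\thF'$, and so contains $\thF'$.
If its image in $\thT$ is non-trivial then that image is $\thT$.
The corresponding quotient of $R$ is then a quotient of $\thF/\thF'$, so it is abelian.
\end{proof}

\begin{lemma}\label{Lem:Generators}
For arbitrarily large $k$ there are generators $r_1,\dots,r_k$ of $R$ with the following properties.
\begin{enumerate}
\item The images of $1,r_1,\dots,r_k$ in $\thT$ are distinct, and $\epsilon(r_1)-\epsilon(r_2)=1$.
\item A non-empty reduced word in the $r_i^{\pm1}$ is non-trivial in $R$ if it has no subword $r_ir_j^{-1}$ or $r_i^{-1}r_j$ with $i,j\geq2$.
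\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ act on the circle through $\thT$, and fix disjoint closed arcs $U^0,U^+,U^-$.
Choose $r_2$ with north--south dynamics, with attracting and repelling points $u^\pm$ in the interiors of $U^\pm$, sending the complement of $U^-$ into $U^+$.
Choose a large finite generating set $\{g_i\}$ of $R$, with distinct images in $\thT$, such that $g_i(u^+)\neq u^-$.
(These conditions can be arranged by replacing each generator $g$ with $g'$ and $gg'^{-1}$ for a generic $g'$.)
For large $n$, each $r_2^ng_ir_2^n$ sends the complement of $U^-$ into $U^+$, and so its inverse sends the complement of $U^+$ into $U^-$.
Call these elements $r_3,\dots,r_k$.
Finally choose $r_1$, with the required value of $\epsilon$, whose non-zero powers send the complement of $U^0$ into $U^0$.
Then (1) holds for large $n$.
A word as in (2) moves every point outside of the three arcs into one of them.
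\end{proof}

\section{Punctured torus bundles and an action on a line}\label{Sec:Line}

\subsection{The lattice}

Choose coordinates on the real homology of the fiber in which $h_+(x,y)=(\lambda^{-1}x,\lambda y)$.
Let $L$ be the integral lattice, let $\Pi=\RR^2-L$, and let $S=L\rtimes\langle h_+\rangle$.
Then $\Gamma$ is the group of lifts of elements of $S$ to the universal cover $\tilde\Pi$, and the kernel of $\Gamma\to S$ is $G_2=\pi_1(\Pi)$.

All rectangles have sides parallel to the axes.
The coordinates $x$ and $y$ are injective on $L$, with dense images.
A power of $h_+$ makes any rectangle nearly square.
So there are $\kappa_0,\kappa_1>0$ such that
\begin{equation}\label{Eq:Lattice}
\begin{gathered}
|x(v)y(v)|\geq\kappa_0\text{ for all non-zero }v\in L,\\
\text{every open rectangle of area at least }\kappa_1\text{ meets }L.
\end{gathered}
\end{equation}

Put $A=y(L)$.
Through the $y$ coordinate we identify $S$ with the group of maps $p\mapsto\lambda^np+a$ with $a\in A$.
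For $a\in\QQ A$, define $a^*$ by $(a^*,a)\in\QQ L$.
Then $(\lambda a)^*=a^*/\lambda$, and a subset of $\frac1nA$ on which both $a$ and $a^*$ are bounded is finite.
The points with non-trivial stabilizer in $S$ are those of $\QQ A$, and their stabilizers are infinite cyclic.
The dilations about points of $A$ generate the finite index normal subgroup $S^0=(\lambda-1)A\rtimes\langle h_+\rangle$.
Let $\Gamma^0$ be its preimage in $\Gamma$.

For $a\in A$, let $\sigma_a$ be the identity on $[a,\infty)$ and the map $p\mapsto a+\lambda(p-a)$ on $(-\infty,a]$.
The group $B=\langle S,\sigma_0\rangle$ consists of the homeomorphisms that are piecewise in $S$ with finitely many breakpoints, all in $A$.

\begin{lemma}\label{Lem:Cutoff}
Let $s\in S^0$ and let $U$ be a compact interval.
Then $s|_U$ extends to an element of $B$ compactly supported in any given open interval containing $U\cup sU$.
\end{lemma}

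\begin{proof}
To get compact support it suffices to treat $p\mapsto\lambda p$.
For large $a\in A$, use slope $\lambda$ on $[0,a]$, slope $\lambda^{-1}$ on $[a,a+\lambda a]$, and the identity beyond; do the same on the left.
To shrink the support, conjugate by an element of $B$ that is the identity on an interval containing $U\cup sU$ and strongly contracts the two complementary rays.
\end{proof}

\subsection{Escape times}\label{Sec:Escape}

Call $z=(x_0,y_0)$ \emph{generic} if $x_0\notin x(L)$ and $y_0\notin y(L)$.
The \emph{trajectory} of $p\in\RR$ from $z$ is the step function $p(x)$, starting from $p(x_0)=p$, to which we apply $\sigma_{y(v)}$ at time $x(v)$ for each $v\in L$ with $y(v)<y_0$.
It jumps only when its current value is below $y(v)$, so it is constant if $p\geq y_0$.
If $p<y_0$ then there is an infinite sequence of downward jumps.
We call the limit $\eta_z(p)$ of the jump times the \emph{escape time}.
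For $x<\eta_z(p)$, the map $p\mapsto p(x)$ is defined near $p$, and agrees there with an element of $B$.

\begin{lemma}\label{Lem:Escape}
The map $\eta_z\colon(-\infty,y_0)\to(x_0,\infty)$ is an increasing homeomorphism, and $p(x)\to-\infty$ as $x\to\eta_z(p)$.
\end{lemma}

\begin{proof}
Measure \emph{depth} downwards from $y_0$.
Suppose the trajectory has depth $d$ at time $x$.
By \eqref{Eq:Lattice}, within time $2\kappa_1/d$ it escapes or passes a lattice point of depth between $0$ and $d/2$.
In the second case its depth becomes at least $(1+\lambda)d/2$.
Summing a geometric series gives a constant $\kappa_2$ with
\begin{equation}\label{Eq:Escape}
\eta_z(p)-x\leq\kappa_2/d.
\end{equation}
So $\eta_z(p)$ is finite, and $p(x)\to-\infty$ because $L$ is discrete.
The map $\eta_z$ is non-decreasing.
It is lower semicontinuous by the remark before the lemma, and upper semicontinuous by that remark and \eqref{Eq:Escape}.
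It tends to $x_0$ as $p\to-\infty$ by \eqref{Eq:Escape}.
It tends to $\infty$ as $p\to y_0$, since the first jump time does.

Suppose that $p<p'$ have the same escape time.
Let $v_j$ be the lattice points at which the trajectory of $p'$ jumps, and let $e_j$ be their depths.
Just after time $x(v_j)$, let the two trajectories have depths $d_j$ and $d_j+\delta_j$.
Then
\[
\delta_{j+1}\geq\lambda\delta_j\quad\text{and}\quad d_{j+1}=\lambda d_j-(\lambda-1)e_{j+1}.
\]
By \eqref{Eq:Lattice} and \eqref{Eq:Escape},
\[
\frac{\kappa_0}{\max(e_j,e_{j+1})}\leq x(v_{j+1})-x(v_j)\leq\frac{\kappa_2}{d_j+\delta_j}.
\]
Since $e_j,e_{j+1}\leq d_j$, this bounds $\delta_j/d_j$.
It also shows that $e_{j+1}\geq(\kappa_0/\kappa_2)d_j$ for infinitely many $j$.
The recursions then give $\delta_j/d_j\to\infty$, a contradiction.
\end{proof}

Fix a closed rectangle $Q$ with generic corners, such that $Q\cap L=\{0\}$.
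Let $z_-$ and $z_+$ be its lower left and upper left corners, and put $o=\eta_{z_-}^{-1}(0)$.

\begin{lemma}\label{Lem:Transition}
\leavevmode
\begin{enumerate}
\item Let $z,z'$ be generic and let $\xi>x(z),x(z')$.
The germ of $\eta_{z'}^{-1}\eta_z$ at $\eta_z^{-1}(\xi)$ is a germ of $B$, unless there is a lattice point on the line $x=\xi$ between the heights of $z$ and $z'$.
\item The germ $\theta$ of $p\mapsto\eta_{z_-}^{-1}(\eta_{z_-}(p)/\lambda)$ at $o$ is a germ of $B$.
Hence $o\in\QQ A$.
\item The germ of $\eta_{z_+}^{-1}\eta_{z_-}$ at $o$ is the identity on the left and $\theta^{-1}$ on the right.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), there is a thin rectangle around $x=\xi$, spanning the two heights, that misses $L$.
Trajectories from $z$ and $z'$ that agree on reaching its left side continue to agree across it.
So the germ is the composition of one time map with the inverse of another.

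We have $\eta_{z_-}(p)/\lambda=\eta_{h_+z_-}(\lambda p)$, and both $z_-$ and $h_+z_-$ lie below $0$.
So (1) shows that $\theta$ is a germ of $B$.
It contracts towards $o$, which proves (2).

For $p>o$, let $P(p)$ be the value at time $0$ of the trajectory from $z_-$.
The proof of (1) shows that $P(\theta p)=\lambda P(p)$ for $p$ near $o$.
While crossing $Q$, trajectories from $z_-$ and $z_+$ obey the same rule, except that $\sigma_0$ is applied to the latter at time $0$.
So $\eta_{z_+}(p)=\eta_{z_-}(p)$ for $p\leq o$.
For $p,p'$ slightly above $o$, we have $\eta_{z_+}(p')=\eta_{z_-}(p)$ exactly when $\lambda P(p')=P(p)$.
This gives (3).
\end{proof}

\subsection{Transport}

For generic $z=(x_0,y_0)$, take two copies of $\RR$, with an \emph{upper coordinate} $p$ and a \emph{lower coordinate} $\xi$.
Glue $p<y_0$ to $\xi=\eta_z(p)$.
By Lemma~\ref{Lem:Escape} the result is an oriented line $Y_z$.
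A horizontal or vertical segment between generic points $z$ and $z'$ gives a homeomorphism $Y_z\to Y_{z'}$, called \emph{transport}, as follows.
\begin{itemize}
\item Horizontal transport preserves the lower coordinate, and preserves the upper coordinate where $p\geq y_0$.
\item Vertical transport preserves the upper coordinate, and preserves the lower coordinate where $\xi\leq x_0$.
\end{itemize}
In the upper coordinate, transport to the right follows trajectories until they escape.

Suppose $[x_0,x_1]\times[y_0,y_1]$ misses $L$.
The two routes from its lower left corner to its upper right corner give the same map.
Indeed, both preserve the lower coordinate of a point with $\xi\leq x_0$.
Any other point has the same trajectory over $[x_0,x_1]$ at both heights.
Both routes send it to the point with upper coordinate $p(x_1)$ or, if it has escaped, to the point whose lower coordinate is its escape time.

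So transport depends only on the homotopy class of a path in $\Pi$.
It identifies the lines over all generic points of $\tilde\Pi$ with a single line $Y$.
The construction is equivariant under $S$, acting on $p$ through $y$ and on $\xi$ through $x$.
Therefore $\Gamma$ acts on $Y$.
Fix a generic basepoint $z_0\in\tilde\Pi$ with $y(z_0)<0$.
Its upper coordinate identifies $\RR$ with an open upper ray of $Y$.

\section{A family of bi-orders}\label{Sec:Order}

Fix generators $r_1,\dots,r_k$ as in Lemma~\ref{Lem:Generators}, and a finitely presented bi-orderable group $H$.
For Theorem~\ref{Thm:Isolated} only the case $H=1$ is needed.

\subsection{Labels}

Choose $o'\in\QQ A$ outside of $A\cup So$.
The points of $O=A\cup So\cup So'$ are \emph{special}, and the other points of $\RR$ are \emph{ordinary}.
The set $O$ lies in $A'=\frac1nA$ for some $n$.

A \emph{label} is a function $\ell$ with values in $R$ at ordinary points and in $H$ at special points.
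The \emph{constant} label $r$ equals $r$ at ordinary points and $1$ at special points.
A \emph{labelled map} is a homeomorphism $f$ preserving special points, together with a label $\ell$.
We compose these as the maps $(p,w)\mapsto(f(p),\ell(p)w)$, where $w\in R\times H$.
Elements of $B$ have trivial label.
From now on, the words ``agree'', ``trivial'', ``germ'', and ``support'' take labels into account.

Let $\rho$ generate the stabilizer of $o$ in $S$.
Cut $(-\infty,o)$ along $k$ different $\rho$-orbits of points of $A$.
The resulting intervals make up $k$ sets $I_1,\dots,I_k$, each invariant under $\rho$.
Let $\chi\colon O\cap(-\infty,o)\to H$ be a $\rho$-invariant function, supported on finitely many $\rho$-orbits in $So'$, whose values generate $H$.
For $\ell_1,\dots,\ell_k\in R$, let $\psi[\ell_1,\dots,\ell_k]$ be the label on $(-\infty,o)$ that equals $\ell_i$ at the ordinary points of $I_i$, and equals $\chi^{\epsilon(\ell_1)-\epsilon(\ell_2)}$ at special points.
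This is a homomorphism from $R^k$, and it sends the diagonal to the constant labels.

\begin{definition}
A labelled germ at $p\in\RR$ is \emph{tame} in the following cases.
\begin{enumerate}
\item We have $p\notin A\cup So$, the map is in $S$, and the label is constant, except that if $p\in So'$ its value at $p$ may be any element of $H$.
\item We have $p\in A\cup So$, and on each side of $p$ the map is in $S$.
The label is trivial at $p$ and constant on the right.
On the left it is constant if $p\notin So$, and has the form $\psi[\ell_1,\dots,\ell_k]\circ s^{-1}$ if $p=so$ with $s\in S$.
\end{enumerate}
\end{definition}

Tame germs preserve $S$-orbits and are closed under composition and inversion.
Those fixing $p\in So'$ form the group $\ZZ\times R\times H$.
Those fixing $p\in A\cup So$ form the group
\[
(R^{k_p}\times\ZZ)\times(R\times\ZZ),
\]
recording the labels and slope on the left and on the right.
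Here $k_p=k$ if $p\in So$, and $k_p=1$ otherwise.

The maps $\eta_z^{-1}$ are charts on the $\xi$-line.
By Lemma~\ref{Lem:Transition} and equivariance, the changes of chart are tame, and so is the action of $S$ on this line.
So special points and tame germs make sense on the $\xi$-line, and on each $Y_z$.

Let $\psi=\psi[r_1,\dots,r_k]$, extended trivially over $[o,\infty)$.
On the left of $o$, the germ $\theta$ is a power of $\rho$.
Hence there is a label $\phi$ on the $\xi$-line with $\phi(\lambda\xi)=\phi(\xi)$, such that $\phi\circ\eta_{z_-}=\psi$ near $o$.
The identity map with label $\phi$ is tame at every point.

\begin{construction}
Give the transport from $(x_0,y_0)$ up to $(x_0,y_1)$ the label
\[
\phi(\xi-x(v_n))\cdots\phi(\xi-x(v_1))
\]
at each $\xi<x_0$, where $v_1,\dots,v_n$ are the lattice points of $(\xi,x_0)\times(y_0,y_1)$ in order of increasing height.
Its label is trivial elsewhere, and downward transport is its inverse.
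Horizontal transport has trivial label.
The two routes around a rectangle missing $L$ still agree, and equivariance persists.
So $\Gamma$ acts on $Y$ by labelled maps.
\end{construction}

\begin{proposition}\label{Prop:Action}
Each $g\in\Gamma$ agrees with its image in $S$ near $+\infty$, and has a tame germ at every $p\in\RR$ with $gp\in\RR$.
The labelled action is faithful.
\end{proposition}

\begin{proof}
Along a given path, large upper coordinates are unchanged and receive no labels.
Near any point, a transport is the identity in one of the two coordinates, and its label is a finite product of translates of $\phi^{\pm1}$.
This proves the first sentence, and shows that the kernel lies in $\pi_1(\Pi)$.

It remains to show that transport is injective on $\pi_1(Q'-L)$, for any rectangle $Q'$ with generic corners.
Let $v_1,\dots,v_n$ be the lattice points of $Q'$ in order of increasing height.
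We use the free basis whose $i$th loop runs up the left side from the bottom corner, counterclockwise around a very thin rectangle of full width containing $v_i$, and back.

Choose an ordinary $\xi_1<0$ near which $\phi$ is the constant $r_1$, and an interval $U$ with closure in $(\xi_1,0)$ on which $\phi$ is the constant $r_2$.
Put $\xi=\lambda^j\xi_1$ with $j$ large.
Then all transports in $Q'$ preserve $\xi$, and $\phi(\xi-x(v_i))=r_1$.
So the label of the $i$th loop at $\xi$ is $W_i^{-1}r_1W_i$, where $W_0=1$, $W_i=P_iW_{i-1}$, and $P_i$ is a positive word in $r_1,\dots,r_k$.
Each $P_i$ involves $r_2$, because for any fixed interval $I$ the rectangle $(\xi-\lambda^jU)\times I$ meets $L$ once $j$ is large.

A non-trivial reduced word in our basis has label
\[
(W_0W_{i_1}^{-1})\,r_1^{n_1}\,(W_{i_1}W_{i_2}^{-1})\,r_1^{n_2}\cdots r_1^{n_m}\,(W_{i_m}W_0^{-1}),
\]
with non-zero exponents and distinct consecutive indices.
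Each bracket is a non-empty product of the $P_i$, or of their inverses.
Wherever the sign changes we see $P_i^{-1}r_1^eP_i$ or $P_ir_1^eP_i^{-1}$ with $e\neq0$.
After collecting powers of $r_1$, the factor $r_1^e$ survives there.
So the label is non-trivial by Lemma~\ref{Lem:Generators}(2).
\end{proof}

\subsection{Approximation}

A labelled homeomorphism $f$ of $\RR$ is \emph{approximable} if on each ray $[q,\infty)$ it agrees with some element of $\Gamma$.
We write $\tilde f$ for such an element, with $q$ as negative as the context requires.
The approximable maps form a group.

\begin{lemma}\label{Lem:Approx}
\leavevmode
\begin{enumerate}
\item Every element of $B$ is approximable.
\item Every compact subset of $Y$ is carried into any given ray $(q,\infty)$ by some element of $\Gamma$.
\item Let $g\in\Gamma$ and let $U$ be a compact interval with $U,gU\subset\RR$.
Then $g|_U$ extends to an approximable map.
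If $g\in\Gamma^0$, the extension can be compactly supported in any given open interval containing $U\cup gU$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two generic points of $\Pi$ are joined by a path that goes down below height $q$, across, and up.
Transport along it is trivial on $[q,\infty)$ in the upper coordinate.
So $S$ is approximable.
Transport around a sufficiently thin rectangle containing $0$, with its bottom far below $q$, agrees with $\sigma_0^{\pm1}$ on $[q,\infty)$.
This proves (1).

For (2), transport far to the left, and then vertically to a translate of $z_0$.
The compact set now has upper coordinates, so some element of $\Gamma$ carries it into $\RR$.
Then apply (1).

For (3), let $s$ be the image of $g$ in $S$.
By Lemma~\ref{Lem:Cutoff} there is $w\in B$, compactly supported in the ray $\RR\cap g^{-1}\RR$, that carries $U$ to where $g$ agrees with $s$.
The compactly supported map $w'=gwg^{-1}$ agrees with $g\tilde wg^{-1}$ on a ray $[q,\infty)$ starting below its support.
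Choose $a\in A$ between $q$ and that support.
Then $\sigma_a$ commutes with $w'$, and $\sigma_a^n(q)\to-\infty$.
Conjugating by approximations to $\sigma_a^n$ shows that $w'$ is approximable.
On $U$ we have $g=w'^{-1}sw$.
If $g\in\Gamma^0$, cut off $s$ and then shrink the support, as in Lemma~\ref{Lem:Cutoff}.
\end{proof}

\subsection{Germs}

The \emph{level} $\nu(g)\in Y$ of a non-trivial $g\in G_2$ is the supremum of its support.
It exists by Proposition~\ref{Prop:Action}, and $\nu(fgf^{-1})=f\nu(g)$.
It is a special point, since a tame germ at an ordinary point is trivial if it is trivial on the right.
Put $\nu(1)=-\infty$.
For $p\in O$, let $N_{\leq p}$ and $N_{<p}$ be the subgroups of $G_2$ defined by $\nu\leq p$ and $\nu<p$.
Let $K_p$ be the group of germs at $p$ of the stabilizer $\Gamma_p$.
Then $E_p=N_{\leq p}/N_{<p}$ is a normal subgroup of $K_p$.

\begin{lemma}\label{Lem:Germs}
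\leavevmode
\begin{enumerate}
\item On any compact interval of $\RR$, the identity with any constant label is the restriction of an element of $\Gamma$.
\item If $p\in So'$ then $E_p=H$.
If $p\in A\cup So$ then $R_0^{k_p}\leq E_p\leq R^{k_p}\times\ZZ$.
\item For every $p\in O$, the group $K_p$ is finitely presented.
\end{enumerate}
\end{lemma}

\begin{proof}
Join the counterclockwise loop $\partial Q$, based at $z_-$, to the basepoint by a path as in the proof of Lemma~\ref{Lem:Approx}(1).
Transport around this loop is an element $\gamma\in G_2$.
Near $o$ it is $\eta_{z_+}^{-1}\eta_{z_-}$ with label $\psi$.
So on some interval $(o-\delta,o)$ it is the identity with label $\psi$.
Conjugating by approximations to elements of $S$ gives (1), and allows us to move $p$ within its $S$-orbit.

A point above $o$ keeps an upper coordinate all the way around $\partial Q$, once we move the right side of $Q$ close enough to $0$.
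So the germs of $\gamma$ above $o$ are germs of $B$.
Together with Lemma~\ref{Lem:Transition}(3), this shows that $\gamma$ agrees on $(o,\infty)$ with some $b\in B$.
Then $\tilde b^{-1}\gamma\in N_{\leq o}$ has left labels $(r_1,\dots,r_k)$.

Next let $p\in(o-\delta,o)$ be a cut point or a point in the support of $\chi$.
Take $w\in B$ supported very near $p$, with $wp<p$.
Then $[\gamma,\tilde w]\in N_{\leq p}$, and near $p$ it is the identity with label $\psi\cdot(\psi\circ w^{-1})^{-1}$.
At a cut point, its left label is $r_ir_j^{-1}$ with $i\neq j$.
In the other case its germ is $\chi(p)$.
So for $p\in So'$ we have $E_p=H$ and $K_p=\ZZ\times R\times H$.

Now let $p\in A\cup So$.
We have found an element of $E_p$ whose $k_p+1$ labels have distinct images in $\thT$.
Also $K_p$ contains the diagonal copy of $R$.
Fix a left index $i$.
For each other left index $j$, let $K^j$ be the kernel in $K_p$ of the $j$th label.
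The $i$th labels of $E_p$, and those of each $K^j$, form normal subgroups of $R$ with non-trivial image in $\thT$.
By Lemma~\ref{Lem:R} each of these contains the perfect group $R_0$.
The iterated commutator of $E_p$ with $K_p$ and all of the $K^j$ lies in $E_p$ and in the $i$th factor, and so contains the $i$th copy of $R_0$.
This proves (2).
It follows that $K_p$ contains $R_0^{k_p+1}\rtimes\langle\sft\rangle$ as a normal subgroup with finitely generated abelian quotient.
So (3) follows from Lemma~\ref{Lem:R}.
\end{proof}

\subsection{The positive cone}

By Theorem~\ref{Thm:JS}, every bi-order of $\Gamma$ induces a bi-order of $S=\Gamma/G_2$.
Only finitely many occur: we choose an order of $\Gamma/G\cong\ZZ$, and one of the four half-planes bounded by an eigenline of $h_+$.
Fix one that occurs.

\begin{definition}\label{Def:Order}
Let $\omega\in\BO(H)$.
For $p\in So'$, order $E_p=H$ by $\omega$.
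For $p\in A\cup So$, order $E_p\leq R^{k_p}\times\ZZ$ lexicographically, with the slope last and with slopes less than one positive.
Call $g\in\Gamma$ positive if either
\begin{enumerate}
\item its image in $S$ is positive, or
\item $g\in G_2$, and some conjugate of $g$ has level $p\in O$ and positive image in $E_p$.
\end{enumerate}
\end{definition}

Every non-trivial element of $G_2$ has a conjugate with level in $O$, by Lemma~\ref{Lem:Approx}(2).
The choice of conjugate does not matter, since conjugation by a tame germ preserves slopes and conjugates each label.
A product of two elements of different levels has the level and germ of the higher one.
So the positive elements are closed under multiplication, and we obtain a bi-order $<_\omega$ of $\Gamma$.
In it, $\nu(g)<\nu(g')$ implies $g\ll g'$.

\begin{lemma}\label{Lem:Cofinal}
Every non-trivial normal subgroup of $\Gamma$ contained in $G_2$ is cofinal in $G_2$ for $<_\omega$.
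The normal convex subgroups of $<_\omega$ are $1$, $G_2$, $G$, and $\Gamma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Approx}(2), such a subgroup has elements of arbitrarily high level.
Convex subgroups are nested, so Theorem~\ref{Thm:JS} gives the second statement.
\end{proof}

\section{Nearby bi-orders}\label{Sec:Nearby}

Fix $\omega$.
A statement holds for \emph{nearby} bi-orders $\prec$ if it holds throughout some neighborhood of $<_\omega$.
From now on, classes and $\ll$ refer to $\prec$.
For $a\in A$, fix $\beta_a\in G_2$ agreeing with $\sigma_a^{-1}$ on $[a-1,\infty)$.
It has level $a$, and is positive for $<_\omega$.

\begin{lemma}\label{Lem:Open}
Fix $g,g'\in G_2$.
If $\nu(g)<\nu(g')$ then $g\ll g'$ for nearby bi-orders.
If $g$ and $g'$ have the same level and the same germ there, then $\cl g=\cl{g'}$ for nearby bi-orders.
\end{lemma}

\begin{proof}
After conjugating, choose $a,a'\in A$ with $\nu(g)<a<a'<\nu(g')$ and $a'-a<1$.
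The inequalities
\[
|g|\prec\beta_a,\qquad\beta_a^2\prec\beta_{a'}\beta_a\beta_{a'}^{-1},\qquad|\beta_{a'}|\prec|g'|
\]
hold for $<_\omega$, and hence nearby.
By \eqref{Eq:Holder}, the middle one forces $\beta_a\ll\beta_{a'}$.
For the second statement use $|g|\prec|g'|^2$ and $|g'|\prec|g|^2$.
\end{proof}

The neighborhood in Lemma~\ref{Lem:Open} depends on $g$.
The goal of this section is to remove that dependence.

\begin{proposition}\label{Prop:Uniform}
There is a neighborhood of $<_\omega$ in which $g\ll\beta_0$ holds simultaneously for all $g\in N_{<0}$.
\end{proposition}

We will show that finitely many inequalities force any such $g$ to commute, up to a small error, with an element that would move $\cl g$ if $\cl g$ were too large.

\subsection{A compact interval}

\begin{lemma}\label{Lem:Compact}
There are an interval $J=[0,l]$ with $0<l\in A$, and a finite symmetric set $\Sigma\subset\Gamma$ containing $1$, with the following property.
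If $g\in\Gamma$ and $p,gp\in J$, then $g=g_N\cdots g_1$ with $g_j\in\Sigma$ and $g_j\cdots g_1p\in J$ for all $j$.
\end{lemma}

\begin{proof}
Let $\Gamma$ act on $\tilde\Pi\times(0,\infty)$, each element multiplying the second coordinate by the slope of its image in $S$.
For generic $z$ and $r>0$, let $J(z,r)\subset Y$ be the interval that runs, in the coordinates of $Y_z$, from $\xi=x(z)-1/r$ to $p=y(z)+r$.
This assignment is equivariant.

Given $p\in Y$, call $(z,r)$ \emph{good} if $z$ is generic and $p\in J(z,r)$.
For fixed generic $z$, the good values of $r$ form a non-empty interval.
Along a horizontal or vertical segment, one of two things happens.
Either $p$ has a constant upper coordinate and stays above the lower endpoint of every $J(z,r)$, or it has a constant lower coordinate and stays below every upper endpoint.
So a single $r$, large or small, is good at all generic points of the segment.
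Thus any two good points are joined by a path in which good points are dense.

Take a fundamental parallelogram for $L$, remove its vertices, and lift it to $\tilde\Pi$.
Let $\Delta$ be the product of this lift with $[1,\lambda]$.
The translates of $\Delta$ form a locally finite closed cover.
Each meets only finitely many others, because two parallelograms with their vertices removed have connected intersection.
The generic points of the lift are joined to $z_0$ by paths projecting into a bounded part of $\Pi$.
Along these paths, very large upper coordinates and very negative lower coordinates are unchanged.
So the intervals $J(z,r)$ with $(z,r)\in\Delta$ lie in a compact set.
By Lemma~\ref{Lem:Approx}(2), after translating $\Delta$ they lie in some $J=[0,l]$.
Choose $r_0$ with $J\subset J(z_0,r_0)$, and put
\[
\Delta^+=\Delta\cup\{(z_0,r_0)\},\qquad\Sigma=\{f\in\Gamma\mid f\Delta^+\cap\Delta^+\neq\emptyset\}.
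\]

If $p,gp\in J$ then $(z_0,r_0)$ and $g^{-1}(z_0,r_0)$ are good.
Join them by a path as above.
It is covered by finitely many translates $f^{-1}\Delta$ that contain good points, and for these $fp\in J$.
So there are $1=f_0,\dots,f_N=g$ with $f_jp\in J$, such that consecutive sets $f_j^{-1}\Delta^+$ meet.
Take $g_j=f_jf_{j-1}^{-1}$.
\end{proof}

\subsection{Addresses}

Put $\hat J=[-1,l+1]$.
For $a\in A\cap J$, let $f_a\in\Gamma$ agree on $[-1,\infty)$ with $p\mapsto a+(p-a)/\lambda$.
Choose \emph{digits} $0=a_1<\dots<a_n=l$ in $A$ with $f_{a_{i+1}}(0)<f_{a_i}(l)$.
An \emph{address} is an infinite sequence $u$ of digits.
We write $f_{u|n}=f_{u_1}\cdots f_{u_n}$, and we let $\pi(u)$ be the point common to all of the $f_{u|n}J$.
Every point of $J$ has an address.
Let $\mu$ be the maximum of $|a^*|$ over the digits.
On $[-1,\infty)$ we have
\begin{equation}\label{Eq:Digits}
f_{u|n}(p)=\lambda^{-n}(p+d),\quad\text{where }d\in A\text{ and }|d^*|\leq\mu,
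\end{equation}
since $d=(\lambda-1)\sum_{i\leq n}\lambda^{n-i}u_i$.
So if $s(p)=\lambda^ip+a$, then as affine maps
\begin{equation}\label{Eq:Zoom}
f_{u'|n'}^{-1}\,s\,f_{u|n}(p)=\lambda^{n'+i-n}(p+d)+\lambda^{n'}a-d'.
\end{equation}

Each $g\in\Sigma$ has finitely many slopes near the compact set $J\cap g^{-1}J$.
Fix $m$ so large that these slopes lie between $\lambda^{-m}$ and $\lambda^m$, and that all of the elements
\begin{equation}\label{Eq:States}
f_{u'|n}^{-1}\,g\,f_{u|n+m},\qquad g\in\Sigma,\quad n\geq0,\quad\pi(u')=g\pi(u),
\end{equation}
map $\hat J$ into its interior.
This is possible because $f_{u'|n}\hat J$ contains the $\lambda^{-n}$-neighborhood of $\pi(u')$.

\begin{lemma}\label{Lem:Finite}
The elements \eqref{Eq:States} have only finitely many restrictions to $\hat J$.
\end{lemma}

\begin{proof}
Fix $g$.
Cover $J\cap g^{-1}J$ by finitely many open intervals, on each of which $g$ is given by the formula for a tame germ at some center $c\in O$.
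Each $n$ contributes finitely many elements, so we may assume that $f_{u|n+m}\hat J$ lies in one fixed interval of the cover.

The underlying map has at most two affine pieces, of the form \eqref{Eq:Zoom}.
There are finitely many possible slopes.
The constant terms lie in $A$, are bounded, and have bounded image under $a\mapsto a^*$.
So there are finitely many underlying maps.

The label in the formula for $g$ is invariant under a dilation by some $\lambda^j>1$ about $c$.
It takes finitely many values.
It is locally constant except at $c$ and at points $c+\lambda^{ij}b$, where $i\in\ZZ$ and $b$ runs over a finite subset of $A'$.
So the label of \eqref{Eq:States} is determined by $n$ modulo $j$ and by $c'=\lambda^{n+m}c-d\in A'$, with $d$ as in \eqref{Eq:Digits}.
Since $(c')^*$ is bounded, any bound on $|c'|$ leaves finitely many labels.
If instead $|c'|$ is large, then $\hat J$ contains at most one exceptional point, and it has the form $c'+\lambda^ib$ with $i\geq0$.
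Then $(c'+\lambda^ib)^*$ is bounded, so this point lies in a finite set.
Again there are finitely many labels.
\end{proof}

\subsection{Finitely many relations}

\begin{definition}
A \emph{system} is a pair of finite sets $\calC,\calR\subset\Gamma$, where the elements of $\calC$ map $\hat J$ into its interior and those of $\calR$ are trivial on $\hat J$.
A subgroup $Z\leq\Gamma$ is \emph{closed} for the system if $\calR\subset Z$ and $s^{-1}Zs\subset Z$ for all $s\in\calC$.
\end{definition}

\begin{lemma}\label{Lem:System}
There is a system with the following property.
If $Z$ is closed, $u$ is an address, and $g\in\Gamma$ is trivial near $\pi(u)$, then $f_{u|n}^{-1}gf_{u|n}\in Z$ for some $n$.
\end{lemma}

\begin{proof}
\emph{Step 1: a subgroup for each point.}
By Lemma~\ref{Lem:Finite}, there is a finite set $\calE$ of elements \eqref{Eq:States} that includes those with $n=0$ and realizes every restriction to $\hat J$.
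Let $\calC$ consist of $\calE$ and the $f_a$ for digits $a$.
Put into $\calR$ each element $e'^{-1}f_{a'}^{-1}ef_a$ that is trivial on $\hat J$, where $e,e'\in\calE$ and $a,a'$ are digits.
We will enlarge $\calR$ in Step~3.

Let $Z$ be closed.
By induction on $n$, every element \eqref{Eq:States} has the form $ez$, where $e\in\calE$ and where $z\in Z$ is trivial on $\hat J$.
Indeed, the next element is $(f_{a'}^{-1}ef_a)(f_a^{-1}zf_a)$, and its first factor agrees on $\hat J$ with some $e'\in\calE$.

Let $Z_u$ be the increasing union of the groups $f_{u|n}Zf_{u|n}^{-1}$.
Since $(ez)^{-1}Z(ez)\subset Z$, we have $g^{-1}Z_{u'}g\subset Z_u$ whenever $g\in\Sigma$ and $\pi(u')=g\pi(u)$.
Equality holds because $\Sigma$ is symmetric.
Taking $g=1$ shows that $Z_u$ depends only on $p=\pi(u)$; call it $Z_p$.
By Lemma~\ref{Lem:Compact},
\begin{equation}\label{Eq:Natural}
gZ_pg^{-1}=Z_{gp}\quad\text{whenever }g\in\Gamma\text{ and }p,gp\in J.
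\end{equation}

\emph{Step 2: a finite alphabet.}
Consider the finite sets
\[
\mathcal P=\{q\in O\cap J\mid|q^*|\leq\mu+1\},\quad\mathcal N=\{b\in A\mid|b|\leq l,\ |b^*|\leq2\mu+1\}.
\]
For each ordered pair of points of $\mathcal P$ in the same $\Gamma$-orbit, choose an element of $\Gamma$ taking the first to the second.
For each $b\in\mathcal N$, choose an element agreeing with translation by $b$ on $\hat J$.
Use the identity for equal points and for $b=0$.
Call these elements \emph{connectors}.
Let $\calF$ be the finite set of products $c'^{-1}f^{-1}ec$, where $c,c'$ are connectors, $e\in\calE$, and $f$ is a product of at most $2m$ of the maps $f_a$ for digits $a$.

Suppose $g$ is trivial near $p\in J$.
Write $g=g_N\cdots g_1$ as in Lemma~\ref{Lem:Compact}, and put $p_j=g_j\cdots g_1p$.
Choose addresses $u^j$ of the $p_j$, with $u^N=u^0$.
For large integers $n_j$ with $n_N=n_0$, put
\[
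\zeta_j=f_{u^j|n_j},\qquad q_j=\zeta_j^{-1}p_j\in J,\qquad t_j=\zeta_j^{-1}g_j\zeta_{j-1}.
\]

If $p$ is special, take all $n_j$ equal.
By \eqref{Eq:Digits}, all $q_j$ lie in $\mathcal P$ when $n_0$ is large.
If $p$ is ordinary, choose the differences $n_j-n_{j-1}$ so that each $t_j$ has slope one at $q_{j-1}$.
This is consistent with $n_N=n_0$, since $g$ has slope one at $p$.
When $n_0$ is large, $t_j$ is a translation with constant label on $[q_{j-1}-1,q_{j-1}+1]$.
Moreover $q_j-q_0\in\mathcal N$, by \eqref{Eq:Zoom} applied to the germ of $g_j\cdots g_1$.
In either case we get connectors $c_j$ with $c_jq_0=q_j$ and $c_0=c_N=1$.

Since $|n_j-n_{j-1}|\leq m$, Step~1 gives $t_j=f^{-1}ez$, with $f$ and $e$ as in the definition of $\calF$.
By \eqref{Eq:Natural}, $c_j^{-1}t_jc_{j-1}$ is the product of an element $e_j\in\calF$ fixing $q_0$ and an element of $Z_{q_0}$ that is trivial near $q_0$.
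If $p$ is ordinary, $e_j$ is the identity with constant label on $[q_0-1,q_0+1]$.
Using \eqref{Eq:Natural} again,
\begin{equation}\label{Eq:Word}
\zeta_0^{-1}g\zeta_0\in e_N\cdots e_1Z_{q_0},
\end{equation}
and $e_N\cdots e_1$ has trivial germ at $q_0$.

\emph{Step 3: relators.}
Using Lemma~\ref{Lem:Germs}, enlarge $\calF$ by finitely many elements.
Add elements whose germs generate $K_q$, for each $q\in\mathcal P$, and elements that restrict on $\hat J$ to the identity with constant labels $r_1,\dots,r_k$.

For $q\in\mathcal P$, let $\calF_q$ consist of the elements of $\calF$ fixing $q$.
Their germs generate $K_q$.
For ordinary $q\in J$, let $\calF_q$ consist of the elements that are the identity with constant label on $[q-1,q+1]$.
Their labels generate $R$.
As $q$ varies, only finitely many such generating families arise.
The groups $K_q$ and $R$ are finitely presented, so we may choose a finite set of defining relators for each family.

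Evaluated in $\Gamma$, each relator $r$ for $\calF_q$ is trivial on a neighborhood of $q$ whose size is independent of $q$.
So there is one $n$ such that $f_{u|n}^{-1}rf_{u|n}$ is trivial on $\hat J$, for all such $q$ and $r$ and all addresses $u$ of $q$.
Add these finitely many elements to $\calR$.
The system does not depend on $g$ or $p$.

Now the relators for $\calF_{q_0}$ lie in $Z_{q_0}$, which $\calF_{q_0}$ normalizes.
Hence $e_N\cdots e_1\in Z_{q_0}$.
By \eqref{Eq:Word} and \eqref{Eq:Natural}, we have $g\in Z_p$.
\end{proof}

\subsection{A centralizer}

Let $X$ be the set of classes between $\cl{\beta_0}$ and $\cl{\beta_l}$, inclusive.

\begin{lemma}\label{Lem:Centralizer}
Fix a system.
For every nearby bi-order there is a closed subgroup $Z$, none of whose elements has its class in $X$.
\end{lemma}

\begin{proof}
We first build a finitely generated group $V$ of approximable maps.
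Let $U$ be a compact interval in the interior of $\hat J$ that contains $J$ and every $s\hat J$ with $s\in\calC$.
Choose a non-trivial $w\in B$ compactly supported in $(-1,\min U)$, and let $q$ be the supremum of its support.
Choose $v_0\in B$ supported in $(q,l+1)$, with $v_0(0)>l$.
By Lemma~\ref{Lem:Approx}(3), each $s|_{\hat J}$ with $s\in\calC$ extends to an approximable map $\bar s$.
Extend this notation multiplicatively to positive words in $\calC$.

Let $d$ be the index of $\Gamma^0$.
For each non-empty word $s$ of length at most $d$ that lies in $\Gamma^0$, choose an approximable map $\hat s$ supported in $(q,l+1)$ and agreeing with $s$ on $U$.
Let $V_0$ be generated by $w$, $v_0$, and the $\hat s$.
Let $V$ be generated by the groups $\bar sV_0\bar s^{-1}$, for all words $s$ of length at most $d$, including the empty word.
The supports show that $w$ is central in $V$.

By the pigeonhole principle, a word of length $d+1$ factors as $s_1s_2s_3$, with $s_2\in\Gamma^0$ and with $s_2,s_3$ non-empty.
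The group $\bar s_3V_0\bar s_3^{-1}$ is supported in $U$, so $\bar s_2$ and $\hat s_2$ conjugate it in the same way.
Therefore the conjugate of $V_0$ by $\bar s_1\bar s_2\bar s_3$ equals its conjugate by $(\bar s_1\hat s_2\bar s_1^{-1})(\bar s_1\bar s_3)$, which lies in $V$.
So $\bar sV\bar s^{-1}\subset V$ for all $s\in\calC$.

Let $\{v_i\}$ be a finite generating set of $V$ that includes $w$ and $v_0$.
For $s\in\calC$, write $\bar sv_i\bar s^{-1}$ as a word $W_{s,i}(v)$.
Choose approximations $\tilde v_i,\tilde s\in\Gamma$ on a very long ray.
Then the finitely many elements
\[
[\tilde v_i,\tilde w],\qquad\tilde s\tilde v_i\tilde s^{-1}W_{s,i}(\tilde v)^{-1},\qquad[\tilde s^{-1}s,\tilde v_i],\qquad[r,\tilde v_i]\quad(r\in\calR)
\]
are trivial on $[-1,\infty)$, and so have level less than $q=\nu(\tilde w)$.
By Lemma~\ref{Lem:Open}, for nearby bi-orders they lie in the convex subgroup $C=\{g\mid g\ll\tilde w\}$.
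That lemma also lets us assume that
\[
\tilde s^{-1}\cl{\tilde w}<\cl{\tilde w}<\cl{\beta_l}<\tilde v_0\cl{\beta_0}.
\]

Define $Z=\{g\in\Gamma\mid[g,\tilde v_i]\in C\text{ for all }i\}$.
Any $g$ with $[g,\tilde w]\in C$ fixes $\cl{\tilde w}$, and so normalizes $C$.
Thus $Z$ is the preimage of the centralizer of the $\tilde v_i$ in the quotient of the normalizer of $C$ by $C$.
In particular it is a subgroup, and it contains $\calR$ and each $\tilde s^{-1}s$.
If $g\in Z$ then $[g,\tilde s\tilde v_i\tilde s^{-1}]\in C$, and so
\[
[\tilde s^{-1}g\tilde s,\tilde v_i]\in\tilde s^{-1}C\tilde s\subset C.
\]
Hence $Z$ is closed.
Finally, if $\cl g\in X$ then $\tilde v_0\cl g>\cl{\beta_l}\geq\cl g$.
So $[g,\tilde v_0]$ has class $\tilde v_0\cl g$, and does not lie in $C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Uniform}]
Take the system of Lemma~\ref{Lem:System} and the subgroup $Z$ of Lemma~\ref{Lem:Centralizer}.
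We will use Lemma~\ref{Lem:Open} finitely many more times, each time independently of $g\in N_{<0}$.

We may assume that $f_0$ fixes $\cl{\beta_0}$, that $f_l$ fixes $\cl{\beta_l}$, and that $f_{a_{i+1}}\cl{\beta_0}<f_{a_i}\cl{\beta_l}$ for consecutive digits.
Then the sets $f_aX$ cover $X$.
So if $\cl g\in X$, there is an address $u$ with $f_{u|n}^{-1}\cl g\in X$ for all $n$.
But $g$ is trivial near $\pi(u)$, so some $f_{u|n}^{-1}gf_{u|n}$ lies in $Z$.
This is a contradiction.
Thus no element of $N_{<0}$ has its class in $X$.

Let $t\in G$ agree on $[0,\infty)$ with a translation by an amount in $(0,l)$.
We may assume that $\cl{\beta_0}<t\cl{\beta_0}<\cl{\beta_l}$, so that $\bigcup_{n\geq0}t^nX$ is an interval of classes.
Since $t^{-1}N_{<0}t\subset N_{<0}$, it contains no class of an element of $N_{<0}$.
So it remains to show that the convex subgroup $D=\bigcup_{n\geq0}t^n\cl{\beta_0}$ contains $G_2$.

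Let $\alpha$ run over a basis $\alpha_1,\alpha_2$ of $G$ and their inverses, and write $\alpha t=t\alpha k_\alpha$ with $k_\alpha\in G_2$.
For suitable $n_0$ and $n_1$, we may assume that $[\alpha_1,\alpha_2]$ and the $k_\alpha$ have class less than $t^{n_0}\cl{\beta_0}$, and that $\alpha t^{n_0}\cl{\beta_0}<t^{n_1}\cl{\beta_0}$.
By \eqref{Eq:Holder}, $k_\alpha$ fixes $t^n\cl{\beta_0}$ for $n\geq n_0$.
So for $n\geq0$,
\[
\alpha t^{n+n_0}\cl{\beta_0}=t^n\alpha t^{n_0}\cl{\beta_0}<t^{n+n_1}\cl{\beta_0}.
\]
Hence $G$ normalizes $D$.
Since $[\alpha_1,\alpha_2]\in D$, we get $G_2\subset D$.
\end{proof}

\section{Isolated bi-orders}\label{Sec:Proofs}

\subsection{Controlling the germs}

Let $\mathcal U$ be a basic neighborhood of $<_\omega$ in which Proposition~\ref{Prop:Uniform} holds and $\beta_0$ is positive.
For $p\in O$, let $\rho_p\in\Gamma$ agree on $[p-1,\infty)$ with a contraction in $S$ fixing $p$.
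Let $\beta^p$ be a conjugate of $\beta_0$ with level in $(p-1,p)$.
Consider the inequalities
\begin{equation}\label{Eq:Test}
\beta^p\prec g\quad\text{and}\quad\rho_pg\rho_p^{-1}\prec g^2.
\end{equation}

\begin{lemma}\label{Lem:Test}
If $g$ has level $p$ and is positive for $<_\omega$, then \eqref{Eq:Test} holds for $<_\omega$.
If $g\in\Gamma$ satisfies \eqref{Eq:Test} for a bi-order in $\mathcal U$, then $g'\ll g$ for all $g'\in N_{<p}$.
\end{lemma}

\begin{proof}
The germ of $\rho_p$ is central in $K_p$, which gives the first statement.
For the second, \eqref{Eq:Test} implies that $\rho_p^n\cl{\beta^p}\leq\rho_p^n\cl g\leq\cl g$ for $n\geq0$.
The elements $\rho_p^n\beta^p\rho_p^{-n}$ are conjugates of $\beta_0$ whose levels increase to $p$.
Now apply Proposition~\ref{Prop:Uniform} and conjugation invariance.
\end{proof}

\begin{lemma}\label{Lem:Rigid}
For $p\in A\cup So$ there is a finite set $\Phi_p$ of positive elements of $E_p$ with the following property.
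Suppose that a quotient of $E_p$ by a $K_p$-invariant subgroup has a $K_p$-invariant bi-order in which $\Phi_p$ is positive.
Then every positive element of $E_p$ has positive image.
\end{lemma}

\begin{proof}
We impose finitely many inequalities, each of which holds in $E_p$.
Let $F_i$ be the copy of $\thF'$ in the $i$th factor of $R_0^{k_p}$.
By simplicity and Theorem~\ref{Thm:Dlab}, finitely many inequalities ensure that each $F_i$ embeds in the quotient with its original order.
Let $C_i$ be its convex hull there, which is $K_p$-invariant.

Let $E^i\leq E_p$ consist of the elements whose first $i-1$ labels are trivial.
Let $E^i_0\leq E^i$ consist of those whose $i$th label lies in $R_0$.
By Lemma~\ref{Lem:R}, and because $E_p/R_0^{k_p}$ is finitely generated abelian, $E^i_0$ is the normal closure in $K_p$ of a finite set.
Each element of this set is bounded in absolute value by an element of $F_i$.
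Imposing these bounds ensures that $E_0^i$ maps into $C_i$.

Suppose that the $i$th label of $g\in E_0^i$ is positive, with top $a$.
If $f\in F_i$ and $f(a)>a$, then $[f,g]$ is a positive element of $F_i$ with top $f(a)$.
Such commutators are cofinal in $F_i$.
If $g\leq1$ in the quotient, then $[f,g]\leq g^{-1}$ for all $f$.
This contradicts $g\in C_i$.
So $g$ has positive image.

An element of $E^i-E^i_0$ translates the tops of the elements of $F_i$ with large top, and so moves their classes.
By \eqref{Eq:Holder} it does not map into $C_i$.
As $E^i/E^i_0$ is cyclic, one more inequality fixes the signs of all such elements.
Finally, one inequality deals with the cyclic group of elements whose labels are all trivial.
\end{proof}

\subsection{Proofs of Theorems~\ref{Thm:Clopen} and~\ref{Thm:Isolated}}

\begin{proof}[Proof of Theorem~\ref{Thm:Clopen}]
The map $\omega\mapsto{<_\omega}$ is injective, since $E_{o'}=H$.
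It is continuous, since the sign of an element of $\Gamma$ depends on the sign of at most one element of $H$.
By compactness it is a closed embedding.
We show that its image is open.

Fix $\omega$.
Let $\Phi_{o'}$ consist of the absolute values, for $\omega$, of the elements of $\Phi$.
For $p\in\{0,o,o'\}$, lift $\Phi_p$ to $N_{\leq p}$.
A nearby bi-order $\prec$ lies in $\mathcal U$, induces our fixed order on $S$, and satisfies \eqref{Eq:Test} for each of these lifts.

Let $D_p$ be the convex hull of $N_{<p}$ for $\prec$.
It is normalized by $\Gamma_p$.
So $N_{\leq p}/(N_{\leq p}\cap D_p)$ is a quotient of $E_p$ with a $K_p$-invariant bi-order.
By Lemma~\ref{Lem:Test}, the set $\Phi_p$ is positive in it.
For $p=0$ and $p=o$, Lemma~\ref{Lem:Rigid} shows that $\prec$ and $<_\omega$ give the same sign to every element of level $p$.
For $p=o'$, the hypothesis on $\Phi$ shows that the quotient is $H$ itself, with some bi-order $\omega'$.
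Every non-trivial element of $G_2$ is conjugate to one of level $0$, $o$, or $o'$.
Therefore $\prec$ is $<_{\omega'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Isolated}]
Take $H=1$ and $\Phi=\emptyset$.
The preceding proof shows that the bi-order of Definition~\ref{Def:Order} is isolated, and Lemma~\ref{Lem:Cofinal} gives its normal convex subgroups.

To obtain infinitely many examples, we count the $\Gamma$-orbits of classes in this bi-order.
There are two classes outside of $G_2$.
At level $p\in\{0,o\}$ we use the notation of Lemma~\ref{Lem:Rigid}.
The slope and each $E^i/E_0^i$ contribute at most one class.
Each $E_0^i/E^{i+1}\cong R_0$ contributes a single orbit, since its non-trivial classes correspond to dyadic tops.
So the number of orbits is finite.
It is at least $k$, because $\Gamma_o$ preserves each of $F_1,\dots,F_k$.
As $k$ can be arbitrarily large, infinitely many bi-orders arise.
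\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Sharp}]
Suppose $C\neq1$ is convex in every bi-order.
In a standard bi-order it is comparable with each $G_n$.
Since $\bigcap G_n=1$, it contains some $G_n$ with $n\geq2$.
By Lemma~\ref{Lem:Cofinal} it contains $G_2$, and Theorem~\ref{Thm:JS} gives the first statement.

Convexity of a given subgroup is a closed condition, so the standard bi-orders form a closed set.
Given a standard bi-order and $n\geq2$, replace its restriction to $G_n$ with that of $<_\omega$.
In the new bi-order, the proper subgroup $G_{n+1}$ is cofinal in $G_n$, and so is not convex.
As $n\to\infty$, these non-standard bi-orders converge to the given one.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Undecidable}}

Bludov and Glass \cite[Theorem~A]{BG} proved that there is a finitely presented bi-orderable group $H$ with unsolvable word problem.
Carry out our construction with this $H$ and any $\omega$.
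Neither Section~\ref{Sec:Nearby} nor Lemma~\ref{Lem:Test} used the set $\Phi$, so both apply.
Lift the generators of $H=E_{o'}$ to $N_{\leq o'}$.
This turns each word $w$ in those generators into a word $\tilde w$ in the generators of $\Gamma$.

Consider the finite list of inequalities that defines $\mathcal U$, together with \eqref{Eq:Test} for $p=o'$ and $g=\tilde w^{\pm1}$.
If $w\neq1$ in $H$, then for one choice of sign $<_\omega$ satisfies this list, by Lemma~\ref{Lem:Test}.
If $w=1$ then $g\in N_{<o'}$.
A bi-order satisfying the list would then have $g\ll g$ by the same lemma, which is impossible.
So an algorithm as in the theorem would solve the word problem in $H$. \qed

\end{document}
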